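\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\BF}{\mathrm{BF}_2}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Optimal bin packing with four open bins]{Four open bins are necessary and sufficient for optimal bounded-space bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lee proved in 1985 that an online bin packing algorithm with boundedly many open bins has asymptotic ratio at least $1.69103\ldots$, and that this value can be approached as the number of open bins grows. We show that it is attained exactly with four open bins, without repacking or lookahead, and that no deterministic algorithm attains it with three. We also prove that the optimal deterministic ratio for two open bins is $17/10$, and that three open bins suffice to improve on $17/10$. The optimal algorithm splits the items according to Sylvester's sequence and runs Best Fit on each part.
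\end{abstract}

\maketitle

\section{Introduction}

In \emph{online bin packing}, a list $I$ of items with sizes in $(0,1]$ is revealed one item at a time, and each item must be placed irrevocably into a bin of capacity $1$ before the next one is seen. Write $\Alg(I)$ for the number of bins used by an algorithm $\Alg$, and $\OPT(I)$ for the least number of bins that can hold $I$. The \emph{asymptotic ratio} of $\Alg$ is
\[
\limsup_{n\to\infty}\ \sup\Bigl\{\frac{\Alg(I)}{n}:\OPT(I)=n\Bigr\}.
\]
The systematic study of such ratios began with Johnson, Demers, Ullman, Garey, and Graham \cite{JDUGG}, who proved that First Fit and Best Fit both have ratio $17/10$. Surveys were written by Galambos and Woeginger \cite{GWsurvey}, Csirik and Woeginger \cite{CW}, and Sgall \cite{Sgall}.

An algorithm is \emph{$k$-bounded} if it keeps at most $k$ bins open at any time. Only open bins can receive items, and a closed bin is never reopened. Let $\rho_k$ be the infimum of the asymptotic ratios of deterministic $k$-bounded online algorithms. It is classical that $\rho_1=2$; see \cite{CW}. Csirik and Johnson \cite{CJ} proved that the following $2$-bounded algorithm, which we denote by $\BF$, has ratio $17/10$:
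\begin{quote}
\emph{Put the item into the fullest open bin in which it fits. If it fits in none, put it into a new bin, first closing the fuller bin if two are open.}
\end{quote}

For large $k$ the problem is governed by Sylvester's sequence $(t_i)_{i\geq1}=(2,3,7,43,1807,\ldots)$, which is defined by
\[
u_1:=1,\qquad t_i:=u_i+1,\qquad u_{i+1}:=u_it_i .
\]
Lee and Lee \cite{LL} showed that
\begin{equation}\label{eq:LL}
\rho_k\geq h:=\sum_{i=1}^\infty\frac1{u_i}=1+\frac12+\frac16+\frac1{42}+\cdots=1.69103\ldots
\end{equation}
for every $k$. The ratios of their Harmonic algorithms tend to $h$ as $k\to\infty$, but each is larger than $h$. Woeginger \cite{Woeginger} obtained much faster convergence, and in particular a ratio below $17/10$ with six open bins. The value $h$ itself has been reached in stronger models. Galambos and Woeginger \cite{GW} attained it with three open bins whose contents may be repacked, and Grove \cite{Grove} attained it using lookahead.

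This work of the early 1990s left three questions open. Can $h$ be attained in the original model with finitely many open bins? Is $17/10$ optimal for two bins? How many bins are needed to improve on $17/10$? To our knowledge, no value $\rho_k$ with $k\geq2$ had been determined. We answer all three questions.

Identify items with their sizes, and partition $(0,1]$ into the intervals
\[
K_i:=\Bigl(\frac1{t_i},\frac1{u_i}\Bigr]\quad(i\geq1),
\qquad
L_i:=\Bigl(\frac1{u_{i+1}},\frac1{t_i}\Bigr]\quad(i\geq2).
\]
An item is \emph{critical} if it lies in some $K_i$, that is, in
\[
\Bigl(\frac12,1\Bigr]\cup\Bigl(\frac13,\frac12\Bigr]\cup\Bigl(\frac17,\frac16\Bigr]\cup\Bigl(\frac1{43},\frac1{42}\Bigr]\cup\cdots .
\]

\begin{theorem}\label{thm:four}
Let $\Alg$ be the $4$-bounded algorithm that packs the critical items with one copy of $\BF$ and the remaining items with another. Then
\[
\Alg(I)\leq h\OPT(I)+4
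\]
for every list $I$. Consequently, $\rho_k=h$ for every $k\geq4$.
\end{theorem}

The next result says that the algorithm of Csirik and Johnson is optimal for two bins.

\begin{theorem}\label{thm:two}
We have $\rho_2=17/10$.
\end{theorem}

Finally, three bins are strictly better than two and strictly worse than four.

\begin{theorem}\label{thm:three}
We have $h<\rho_3\leq 61/36=1.69444\ldots$.
\end{theorem}

Altogether,
\[
2=\rho_1>\frac{17}{10}=\rho_2>\rho_3>h=\rho_4=\rho_5=\cdots .
\]
We do not determine $\rho_3$ exactly. Our lower bounds use adaptive adversaries and say nothing about randomized algorithms. Chrobak, Sgall, and Woeginger \cite{CSW} compare $2$-bounded algorithms with an optimum that is itself $2$-bounded, which is a different problem.

Section~\ref{sec:outline} sets up the proof of Theorem~\ref{thm:four}, and Section~\ref{sec:four} carries it out. Theorems~\ref{thm:two} and~\ref{thm:three} are proved in Sections~\ref{sec:two} and~\ref{sec:three}. The only results we use without proof are \eqref{eq:LL} and the bound $\rho_2\leq17/10$ of \cite{CJ}.

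\section{Outline of the proof of Theorem~\ref{thm:four}}\label{sec:outline}

We use the weighting method of \cite{JDUGG}, writing the weight of an item as a multiple of its size plus a bonus, as in \cite{Sgall}. No bin will be able to hold weight more than $h$, while the bins of the algorithm will have weight at least $1$ on average. As in the classical analyses, the empty space of one bin is paid for by bonuses in other bins. Since no loss in the ratio is allowed, this accounting has to work at all scales $1/t_i$ at once.

\subsection{The reserve}
The \emph{level} of a bin is the total size of its items, and its \emph{gap} is $1$ minus its level. We start $\BF$ with two fictitious open bins of level $1$. Then exactly two bins are open at all times, and the number of bins used equals the number of closings.

Let $A$ be the fuller and $B$ the emptier open bin, with ties broken arbitrarily. Denote their gaps by $a\leq b$, and let $s:=1-b$ be the level of $B$. An item $x$ goes into $A$ if $x\leq a$, and into $B$ if $a<x\leq b$. If $x>b$, then $A$ is closed and $x$ starts a new bin; we call this a \emph{closing step}. Primes will denote values after a step. A closing step gives $a'+b'=b+1-x<1$, and other steps decrease $a+b$. Thus we always have
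\begin{equation}\label{eq:half}
a<\frac12 .
\end{equation}

Fix a number $\mu\geq1$ and a \emph{bonus function} $v\geq0$, and give the item $x$ the \emph{weight} $\mu x+v(x)$. At any time, the \emph{reserve} is
\[
R:=\sum_{\text{packed items }x}v(x)-\sum_{\text{closed bins }C}\bigl(1-\mu\operatorname{level}(C)\bigr).
\]
The levels of the closed bins add up to at most $2$ plus the total size of the items. Hence, if $\BF$ has used $N$ bins on items of total weight $W$, then
\begin{equation}\label{eq:count}
N\leq W-R+2\mu .
\end{equation}
Our task is to keep $R$ nonnegative. For Theorem~\ref{thm:four} we take $\mu=1$, so that a closing step gives $R'=R-a+v(x)$ and any other step gives $R'=R+v(x)$.

The inequality $R\geq0$ is too weak to be proved by induction on its own. We strengthen it by one lower bound for each scale. This bound applies when $a$ is so large that items of smaller scales cannot enter $B$, and it grows with the level of $B$.

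\subsection{Construction of the bonus function}
We will often use the identities
\begin{equation}\label{eq:syl}
\frac1{u_i}-\frac1{u_{i+1}}=\frac1{t_i},
\qquad
\sum_{j<i}\frac1{t_j}=1-\frac1{u_i},
\end{equation}
and the fact that $u_j\mid u_i$ for $j\leq i$. Put
\[
d_i:=u_i\sum_{j>i}\frac1{u_j}=\frac1{t_i}+\frac1{t_it_{i+1}}+\frac1{t_it_{i+1}t_{i+2}}+\cdots,
\]
and define
\begin{equation}\label{eq:bonus}
v(x):=\begin{cases}
1/u_{i+1}&\text{if }x\in K_i,\\
d_ix&\text{if }x\in L_i.
\end{cases}
\end{equation}
With $1/t_i$ in place of $d_i$, this is the weight used in \cite{GW}, which goes back to Baker and Coffman \cite{BC}. The slightly larger $d_i$ solves the equation $d_i=1/t_i+d_{i+1}/t_i$. It pays both for a gap of size $1/t_i$ and for the bonus of the smaller items that would have filled this gap.

\begin{lemma}\label{lem:d}
For every $i\geq1$ we have:
\begin{enumerate}[label=\textup{(D\arabic*)}]
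\item\label{D1} $t_id_i=1+d_{i+1}$;
\item\label{D2} $1/t_i<d_i<1/u_i$, and hence $d_i>u_id_{i+1}$;
\item\label{D3} $d_i-d_{i+1}<1/(t_i+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series for $d_i$ gives \ref{D1}, and comparing it with $\sum_{n\geq1}t_i^{-n}=1/u_i$ gives \ref{D2}. By \ref{D1}, $d_i-d_{i+1}=(1-u_id_{i+1})/t_i$. Since $u_id_{i+1}>u_i/(u_it_i+1)\geq1/(t_i+1)$, we obtain \ref{D3}.
\end{proof}

\begin{lemma}\label{lem:opt}
With $\mu=1$ and the bonus \eqref{eq:bonus}, items of total size at most $1$ have total weight at most $h$.
\end{lemma}

\begin{proof}
Let $i\geq1$ be the least index such that no item lies in $K_i$. Remove one item from each of $K_1,\ldots,K_{i-1}$. By \eqref{eq:syl}, the remaining items have total size at most $1/u_i$. Each of them therefore lies in some $L_j$ with $j\geq i$ or in some $K_j$ with $j>i$. In the first case $v(x)/x=d_j\leq d_i$, and in the second $v(x)/x<1/u_j<1/t_i<d_i$. The total bonus is thus at most
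\[
\sum_{j=2}^{i}\frac1{u_j}+\frac{d_i}{u_i}=h-1.\qedhere
\]
\end{proof}

\section{Detailed proof of Theorem~\ref{thm:four}}\label{sec:four}

\subsection{Barriers}
In this subsection $\mu$ and $v$ are arbitrary, and $\BF$ receives items from a fixed set of \emph{allowed} sizes. For an integer $m\geq2$, call a bin \emph{$m$-uniform} if all its items lie in $(1/(m+1),1/m]$. Such a bin has gap at least $1/m$ if it holds fewer than $m$ items, and less than $1/(m+1)$ if it holds $m$ items. Hence
\begin{equation}\label{eq:uniform}
\text{the gap of an $m$-uniform bin does not lie in }\Bigl[\frac1{m+1},\frac1m\Bigr).
\end{equation}

A \emph{barrier} is a quadruple $(m,\lambda,F,\varepsilon)$, where $m\geq2$ is an integer, $0<\lambda\leq1/(m+1)$, $\varepsilon\geq0$, and $F$ is a nondecreasing function on $[0,1]$. We require that, for every allowed $x$ and every $y\in[0,1-x]$,
\begin{equation}\label{eq:barrier}
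F(y+x)-F(y)\leq
\begin{cases}
v(x)&\text{if }\lambda<x\leq1/m,\\
v(x)-\varepsilon&\text{if }x>1/m.
\end{cases}
\end{equation}
The barrier is \emph{respected} at a given time if the following two conditions hold:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} if $a\geq\lambda$, then $R\geq F(s)$;
\item\label{P2} if $a\geq1/(m+1)$ and $B$ is not $m$-uniform, then $R\geq F(s)+\varepsilon$.
\end{enumerate}
Every barrier is respected initially, because then $a=0$.

\begin{lemma}\label{lem:barrier}
Suppose that the barrier $(m,\lambda,F,\varepsilon)$ is respected, and let $x$ be the next item.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the step is not a closing step, then the barrier is respected after it.
\item If $1/(m+1)\leq a\leq b<1/m$, then $R\geq F(s)+\varepsilon$.
\item If the step is a closing step and $x\leq1/m$, then $a'=b$, $s'=x$, and \ref{P2} holds after the step.
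\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x$ goes into $A$, then $a$ decreases, $B$ is unchanged, and $R$ does not decrease. Suppose that $x$ goes into $B$. Then $x>a\geq a'$ and $s'\leq s+x$, whether or not the two bins exchange roles. So \ref{P1} is preserved by \eqref{eq:barrier}.

For \ref{P2}, assume that $a'\geq1/(m+1)$. If $x>1/m$, then $R'\geq F(s')+\varepsilon$ by \ref{P1} and \eqref{eq:barrier}. If $B$ was not $m$-uniform, the same follows from \ref{P2} and \eqref{eq:barrier}. In the remaining case $1/(m+1)\leq a'<x\leq1/m$, and the bin that received $x$ is still $m$-uniform. By \eqref{eq:uniform} its gap is not $a'$. It is therefore $B'$, and \ref{P2} holds vacuously.

(ii) By \eqref{eq:uniform}, $B$ is not $m$-uniform.

(iii) Since $b<x\leq1-x$, the new bin is the emptier one. If $a'=b\geq1/(m+1)$, then it is $m$-uniform.
\end{proof}

By part (i), the inductions below only need to treat closing steps.

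\subsection{Critical items}
For the rest of this section, $\mu=1$ and $v$ is given by \eqref{eq:bonus}.

\begin{lemma}\label{lem:critical}
If $\BF$ receives only critical items, then $R\geq0$ at all times.
\end{lemma}

\begin{proof}
For $i\geq2$ put
\[
\psi_i:=\sum_{j\geq i}\frac1{u_jt_{j+1}},
\qquad
F_i(y):=\frac{\lceil u_iy\rceil}{u_{i+1}}-\psi_i,
\qquad
\varepsilon_i:=\frac1{u_{i+1}}.
\]
Then $(u_i,1/u_{i+1},F_i,\varepsilon_i)$ is a barrier. Indeed, a critical item $x>1/u_{i+1}$ lies in some $K_j$ with $j\leq i$. It increases $\lceil u_iy\rceil$ by at most the integer $u_i/u_j$, and hence increases $F_i$ by at most $1/(u_jt_i)$. For $j=i$ this equals $v(x)$, while for $j<i$ we have
\[
\frac1{u_jt_i}+\frac1{u_it_i}\leq\frac{t_j+1}{u_jt_jt_i}\leq\frac1{u_{j+1}}=v(x).
\]

We also need the inequality
\begin{equation}\label{eq:star}
0\leq\frac1{u_jt_i}+\frac1{u_{i+1}}-\psi_i\leq\frac1{u_{j+1}}-\psi_j
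\qquad\text{for }2\leq j<i.
\end{equation}
When $i$ increases by one, $1/u_{i+1}$ drops by $1/t_{i+1}$ and $\psi_i$ drops only by $1/(u_it_{i+1})$. So the middle expression decreases to $0$. For $i=j+1$, the right inequality reads $2/(u_jt_{j+1})\leq1/t_{j+1}$, which is true. This proves \eqref{eq:star}, and in particular $\psi_2\leq1/6$.

We show by induction that $R\geq0$ and that all these barriers are respected. We first claim that the induction hypothesis implies
\begin{equation}\label{eq:claim}
R-a\geq-\psi_j\qquad\text{whenever }j\geq2\text{ and }b<\frac1{u_j}.
\end{equation}
This is clear if $a=0$. Otherwise $1/u_{i+1}\leq a<1/u_i$ for some $i\geq j$. Since $u_is$ exceeds the integer $u_i-u_i/u_j$, we have $\lceil u_is\rceil\geq t_i-u_i/u_j$, and so
\[
R\geq F_i(s)\geq\frac1{u_i}-\frac1{u_jt_i}-\psi_i .
\]
If $i>j$, then $R-a\geq-1/(u_jt_{j+1})-\psi_{j+1}=-\psi_j$. If $i=j$, the right side of the display is $1/t_j-\psi_j$, which suffices when $a<1/t_j$. When $a\geq1/t_j$, Lemma~\ref{lem:barrier}(ii) improves the bound to $R\geq1/u_j-\psi_j$. This proves \eqref{eq:claim}.

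Now consider a closing step with an item $x\in K_j$.

\emph{Case 1: $j\geq2$.} Here $a'=b<1/u_j$ and $s'=x$. By \eqref{eq:claim} and \eqref{eq:star},
\[
R'\geq\frac1{u_{j+1}}-\psi_j\geq0 .
\]
The barriers with $i<j$ impose nothing, since $a'<1/u_{i+1}$. For $i=j$ we have $R'\geq F_j(x)$, and Lemma~\ref{lem:barrier}(iii) gives \ref{P2}. For $i>j$, inequality \eqref{eq:star} gives $R'\geq F_i(x)+\varepsilon_i$.

\emph{Case 2: $j=1$ and $b<1/2$.} By \eqref{eq:claim} with the index $2$, we have $R'\geq1/2-\psi_2\geq1/3$. Thus $R'\geq1/u_i-\psi_i=F_i(1)+\varepsilon_i$ for every $i\geq2$.

\emph{Case 3: $j=1$ and $b\geq1/2$.} The bin $B$ remains the emptier one, and $R'=R+1/2-a>R$ by \eqref{eq:half}. If $a\geq1/3$, then all the conditions on $a$ in \ref{P1} and \ref{P2} held before the step, so nothing new is required. If $1/6\leq a<1/3$, then $R\geq F_i(s)$ for every $i\geq2$, and $R'-R>1/6\geq\varepsilon_i$. If $a<1/6$, then $R'>1/3\geq F_i(1/2)+\varepsilon_i$ for every $i\geq2$, and $s'\leq1/2$.
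\end{proof}

\subsection{Noncritical items}

\begin{lemma}\label{lem:noncritical}
If $\BF$ receives only noncritical items, then $R\geq0$ at all times.
\end{lemma}

\begin{proof}
For $i\geq2$ put
\[
F_i(y):=\frac1{t_i}-d_i(1-y)=d_iy-\frac{d_{i+1}}{t_i},
\qquad
\varepsilon_i:=\frac{d_i-d_{i+1}}{t_i},
\]
where the two expressions for $F_i$ agree by \ref{D1}. We first show that
\begin{equation}\label{eq:starstar}
F_i(x)+\varepsilon_i\leq(d_j-d_{j+1})x
\qquad\text{for }x\in L_j\text{ and }2\leq j<i .
\end{equation}
Since $d_i\leq d_{j+1}<d_j/2$ and $x>1/u_{j+1}$, it suffices to prove that
\[
\frac{d_i-2d_{i+1}}{t_i}\leq\frac{d_j-2d_{j+1}}{u_{j+1}} .
\]
For $j\geq3$, property \ref{D2} shows that the right side exceeds $d_{j+1}/u_{j+1}>d_i/t_i$. For $j=2$, property \ref{D1} shows that the right side equals $(2-5d_4)/126$, which exceeds $1/126$. If $i\geq4$, the left side is less than $d_4/43<1/1806$. If $i=3$, the left side equals $(1-13d_4)/49$, and the inequality becomes $199d_4\geq4$. This holds because $d_4>1/43$.

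It follows that $(t_i,1/t_{i+1},F_i,\varepsilon_i)$ is a barrier. Indeed, a noncritical item $x>1/t_{i+1}$ lies in some $L_j$ with $j\leq i$, and it increases $F_i$ by $d_ix\leq v(x)$. If $j<i$, then $d_{j+1}x\geq d_{i+1}/t_i$, so \eqref{eq:starstar} gives $d_ix+\varepsilon_i\leq v(x)$.

We again show by induction that $R\geq0$ and that all these barriers are respected. Consider a closing step with $x\in L_j$, so that $a\leq b<x\leq1/t_j$. We claim that
\begin{equation}\label{eq:claim2}
R-a\geq-d_{j+1}b .
\end{equation}
This is clear if $a=0$. Otherwise $1/t_{i+1}\leq a<1/t_i$ for some $i\geq j$, and \ref{P1} gives $R\geq1/t_i-d_ib$. This proves the claim when $i>j$. When $i=j$, we have
\[
R-a\geq\varepsilon_j-d_jb .
\]
For $a\geq1/(t_j+1)$ this follows from Lemma~\ref{lem:barrier}(ii). For $a<1/(t_j+1)$ it follows from \ref{D3}, which gives $1/t_j-a>\varepsilon_j$. Since $\varepsilon_j\geq(d_j-d_{j+1})b$, we obtain \eqref{eq:claim2}.

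After the step we therefore have $a'=b<1/t_j$, $s'=x$, and
\[
R'\geq(d_j-d_{j+1})x\geq0 .
\]
The barriers with $i<j$ impose nothing. For $i=j$, we have $R'\geq F_j(x)$ because $x\leq1/t_j$, and Lemma~\ref{lem:barrier}(iii) gives \ref{P2}. The barriers with $i>j$ are respected by \eqref{eq:starstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $W$ be the total weight of $I$. Applying \eqref{eq:count} to each copy of $\BF$ and using Lemmas~\ref{lem:critical} and~\ref{lem:noncritical}, we get $\Alg(I)\leq W+4$. Lemma~\ref{lem:opt} gives $W\leq h\OPT(I)$. Together with \eqref{eq:LL}, this shows that $\rho_k=h$ for $k\geq4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

In both lower bounds we may assume that a $k$-bounded algorithm starts with $k$ fictitious full bins, always has exactly $k$ open bins, and closes a bin only when it opens a new one. Indeed, a bin that it closes earlier can be regarded as open and unused. We also use the following observation.
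\begin{equation}\label{eq:batch}
\text{A batch of $n$ items larger than $\tfrac1{m+1}$ forces at least $\tfrac nm-k$ new bins.}
\end{equation}

Fix a deterministic $2$-bounded algorithm $\Alg$. We must show that its ratio is at least $17/10$. The examples for First Fit in \cite{JDUGG} consist of items near $1/6$, $1/3$, and $1/2$, with geometrically varying perturbations. We use such items too. We choose the signs of the perturbations adaptively, and insert a large item when the algorithm tries to separate the two signs.

\subsection{Two adversary strategies}
For $0<\delta\leq10^{-3}$, consider the following two families of items and weights.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
\text{item}&S^-&S^+&X&T^-&T^+&Y\\ \hline
\text{size}&\frac16-\delta&\frac16+6\delta&\frac23+6\delta&\frac13-\delta&\frac13+6\delta&\frac7{10}\\
\text{weight}&\frac15&\frac15&\frac65&\frac12&\frac12&\frac{41}{30}
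\end{array}
\]
We call $S^\pm$ \emph{sixths} and $T^\pm$ \emph{thirds}. The items $S^-,T^-$ are \emph{negative}, and $S^+,X,T^+$ are \emph{positive}.

A strategy may be started after an arbitrary list. At most $12$ of its items can land in the two bins that are open at the start. We call these items \emph{stray} and leave them out of all counts. At any moment, let $N$ be the number of bins opened since the start. Let $W$ be the total weight of the items sent, and let $p$ and $q$ be the numbers of positive and negative ones.

\begin{lemma}\label{lem:strategy}
For each of the families $\{S^-,S^+,X\}$ and $\{T^-,T^+,Y\}$, there is a strategy using only that family for which $p+q\to\infty$ and, at all times,
\[
N-W\geq\max\Bigl\{0,\frac{p-q-1}{20}\Bigr\}.
\]
\end{lemma}

\begin{proof}
All descriptions of bin contents below refer to bins opened since the start.

\emph{Thirds.} Call a bin \emph{single} if it holds one third and nothing else. If both open bins are single, send $Y$. Otherwise send $T^+$ if there is an open single bin holding $T^-$, and send $T^-$ if there is not.

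A second third in a bin always has the sign opposite to the first, and then no further item fits. Each $Y$ is alone in its bin and causes a single bin to be closed. Let $z$ be the number of single bins, open or closed, and let $y$ be the number of items $Y$. Then $y\leq z\leq p+q$, $p-q\leq z$, and
\[
N-W=\frac z2-\frac{11y}{30}\geq\frac{2z}{15}.
\]
This proves the assertion for the second family.

\emph{Sixths.} Call a bin \emph{ripe} if it holds exactly three items, all equal to $S^-$. Call it a \emph{pair} if it holds exactly two items, both sixths. If no open bin is ripe, send $S^-$. If one open bin is ripe and the other is a pair, send $X$. Otherwise send $S^+$.

At most one open bin is ripe at any time, and the third sixth in any bin is negative. A bin with four or more sixths contains $S^+$, so no bin receives six. An item $X$ does not fit with two sixths. It therefore causes the ripe bin or the pair to be closed, and its own bin later receives at most one sixth, which we call its \emph{mate}.

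Call the closing of a bin opened since the start \emph{wasteful} unless that bin holds five sixths, or holds $X$ and a mate, or is ripe and is closed by $X$. Let $\omega$ be the number of wasteful closings. Assign to each bin the integer $5(1-\text{its weight})$, and for each $X$ move two units from the bin it closed to the bin it opened. All the resulting integers are nonnegative, and those of wastefully closed bins are positive. Hence $N-W\geq\omega/5$, and it remains to prove that
\begin{equation}\label{eq:pq}
p\leq q+4\omega+1 .
\end{equation}

A \emph{round} is a maximal run of positive items. It lasts while one particular ripe bin is open and ripe, and different rounds have different ripe bins. Cut each round just before every item that causes a wasteful closing. If there are $r$ rounds, we obtain at most $r+\omega$ \emph{pieces}. We count the positive items in three groups.

(a) \emph{Items $S^+$ placed fourth in a bin that was not ripe.} Charge each to the third item of its bin, which is negative.

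(b) \emph{All other items $S^+$, and items $X$ that close a ripe bin while the pair consists of two items $S^-$.} Such an $X$ is the only item of its round, since the pair was already present when the round began. An item $S^+$ in this group is of one of three kinds:
\begin{itemize}
\item a fifth sixth or a mate;
\item the first item of a new bin;
\item a second sixth, or an item placed in the ripe bin.
\end{itemize}
After an item of the third kind, the round ends or an $X$ follows, which ends the round or starts a new piece. After an item of the second kind, any further $S^+$ in the same piece is of the third kind, since opening another bin would be wasteful. After an item of the first kind, its bin can take nothing more, so the next $S^+$ is of the second or third kind. Each piece thus contains at most three items of this group, and the group has at most $3r+3\omega$ items. Charge $3r$ of them, or all if there are fewer, to the first three items of the $r$ ripe bins.

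(c) \emph{The remaining items $X$.} If $X$ closes the pair, charge it to this wasteful closing. Otherwise it closes the ripe bin, and the pair contains $S^+$. Neither open bin can now become ripe, so only negative items are sent up to and including the next closing. If that closing is wasteful, charge $X$ to it. If not, the last item of the closed bin is a negative fifth sixth or mate, and we charge $X$ to that item. For at most one $X$ the next closing has not yet happened.

No negative item is charged twice, and no closing is charged twice in (c). This proves \eqref{eq:pq}.
\end{proof}

\begin{lemma}\label{lem:block}
Let $n\geq1$, and choose one of the two families. Any list can be continued by a block of items from this family which, apart from at most $12$ stray items, contains exactly $n$ negative items and $n'\geq n$ positive items, and which satisfies
\[
N\geq W+\frac{n'-n}{30}-2 .
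\]
\end{lemma}

\begin{proof}
Run the strategy until $q=n$ or $p=31n$. If $q=n\leq p$, stop. If $q=n>p$, append $n-p$ copies of $S^+$ or $T^+$ and use \eqref{eq:batch}. If $q<n$ and $p=31n$, then $N-W\geq3n/2$. Append $n-q$ negative items. They weigh at most $n/2$, so afterwards $N-W\geq n=(n'-n)/30$. Appended items are never regarded as stray.
\end{proof}

\subsection{Concatenation of the blocks}
Take a large integer $M$, and put $\delta_j:=7^{j-2M}\cdot10^{-3}$ for $0\leq j\leq2M$. Send $2M$ blocks. Block $j$ uses the parameter $\delta_j$, with the first family for odd $j$ and the second for even $j$. It has $n_j$ negative and $n_{j+1}$ positive items, where $n_1:=M$ and $n_{j+1}\geq n_j$ is supplied by Lemma~\ref{lem:block}.

We describe an offline packing that uses two more kinds of items: $H=1/2+\delta_0$ of weight $1$, and $J=3/20$ of weight $1/6$. For $j<2M$, match the positive items of block $j$ with the negative items of block $j+1$. Since $6\delta_j-\delta_{j+1}=-\delta_j\leq-\delta_0$, we can pack the matched pairs and all the items $Y$ into bins of the forms
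\[
\{S^+,T^-,H\},\qquad\{X,T^-\},\qquad\{T^+,S^-,H\},\qquad\{Y,J,J\}.
\]
Each of these has weight $17/10$. Pack the $n_{2M+1}$ positive items of the last block into bins $\{T^+,H,J\}$, each of weight $17/10-1/30$. Let $P\geq M^2$ be the number of all these bins.

Complete the list $I$ by one batch of the required items $H$ and one batch of the required items $J$. Only the stray items and the negative items of the first block remain unpacked. Each of the $P$ bins contains an item larger than $1/2$, so
\[
P\leq\OPT(I)\leq P+25M .
\]
On the other hand, Lemma~\ref{lem:block} and \eqref{eq:batch} give
\[
\Alg(I)\geq\Bigl(\frac{17}{10}P-\frac{n_{2M+1}}{30}\Bigr)+\frac{n_{2M+1}-M}{30}-4M-4\geq\frac{17}{10}P-5M-4 .
\]
Letting $M\to\infty$ shows that $\Alg$ has ratio at least $17/10$. Since $\BF$ attains this ratio \cite{CJ}, Theorem~\ref{thm:two} follows.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

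\subsection{The upper bound}
Use one open bin to pack the items of $(1/3,1/2]$ in pairs, and give all other items to $\BF$. Take $\mu=7/6$, and let $36v(x)$ be $0$, $2$, $4$, $15$ on $(0,1/6]$, $(1/6,1/3]$, $(1/3,1/2]$, $(1/2,1]$, respectively. The total bonus in a bin is at most $(15+4)/36$ if it has an item larger than $1/2$, and at most $12/36$ otherwise. So every bin has weight at most $61/36$. Each item of $(1/3,1/2]$ weighs more than $1/2$. By \eqref{eq:count}, it suffices to show that the reserve of $\BF$ stays nonnegative.

For the allowed sizes $(0,1/3]\cup(1/2,1]$, the quadruples
\[
\Bigl(6,\ \frac17,\ 0,\ \frac1{36}\Bigr)
\qquad\text{and}\qquad
\Bigl(3,\ \frac16,\ y\mapsto\frac{2\lceil3y\rceil-1}{36},\ \frac2{36}\Bigr)
\]
are barriers. We prove by induction that both are respected, that $R\geq0$, and that $36R\geq7$ whenever $a>1/3$. Again only closing steps need attention, and for these
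\[
36R'=36R-(42a-6)+36v(x).
\]

Suppose that $x\leq1/6$. If $a<1/7$, then $42a-6<0$. Otherwise Lemma~\ref{lem:barrier}(ii) gives $36R\geq1>42a-6$. Thus $R'\geq0$. Since $a'<1/6$, Lemma~\ref{lem:barrier}(iii) shows that nothing more is required.

Suppose that $1/6<x\leq1/3$, so that $s>2/3$. In the ranges $a<1/6$, $1/6\leq a<1/4$, and $1/4\leq a<1/3$, the number $36R$ is at least $0$, $5$, and $7$, while $42a-6$ is less than $1$, $5$, and $8$. Hence $36R'\geq1$. Since $a'<1/3$ and $s'=x$, this and Lemma~\ref{lem:barrier}(iii) give all the required conditions.

Suppose that $x>1/2$. Then $36(R'-R)=21-42a$. This is at least $7$ if $a\leq1/3$, and it is always positive by \eqref{eq:half}. In either case $36R'\geq7$, which implies all the conditions. This proves that $\rho_3\leq61/36$.

\subsection{The lower bound}
Fix a deterministic $3$-bounded algorithm $\Alg$. To attain $h$, it would have to separate items slightly below $1/1807$ from items slightly above, and to do the same at $1/43$. The first task ties up two bins, and at that moment we present the second.

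For a sufficiently small $\delta>0$, consider the following items, where $42\leq c\leq83$ is an integer. Besides its weight, each has an integer \emph{load}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{item}&\text{size}&\text{load}&1806\cdot\text{weight}\\ \hline
G^-&\frac1{1807}-\delta&1&1\\
G^+&\frac1{1807}+1807\delta&1&1\\
E^-&\frac1{43}-\delta&42&43\\
E^+&\frac1{43}+1807\delta&42&43\\
Z_c&\frac c{1807}+1807\delta&c&c+20
\end{array}
\]
An item of load $\ell$ has size at least $\ell(1/1807-\delta)$, and every item other than $G^-$ exceeds this by more than $1807\delta$. So a bin containing anything other than $G^-$ has total load at most $1806$. The \emph{room} of a bin is $1806$ minus its load, and fictitious bins have room $0$. An open bin is \emph{parked} if its room is exactly $41$.

The adversary sends $G^-$ if no bin is parked, and $G^+$ if exactly one is. If two bins are parked, let $r$ be the room of the remaining open bin. The adversary then makes the following \emph{excursion}, after which it returns to these rules.
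\begin{enumerate}[label=\textup{Step \arabic*.},leftmargin=*]
\item If $r\geq83$, send the item $Z_c$ with $r-c\equiv41\pmod{42}$. If it is put into a new bin, end the excursion.
\item Call the bins opened in this step \emph{fresh}. Send $E^+$ if some open fresh bin has just one item, and send $E^-$ otherwise. Repeat until an item $E^+$ is put into a new bin.
\end{enumerate}
No $G^-$ is sent while a bin is parked, so a bin containing only $G^-$ has room at least $41$. Thus all rooms are nonnegative. Define the \emph{profit}
\[
\Pi:=\sum_{\text{closed bins}}\text{room}-\#\{\text{items }E^\pm\}-20\,\#\{\text{items }Z_c\}.
\]
If $\Alg$ has used $N$ bins on items of total weight $W$, then adding up loads and rooms gives
\begin{equation}\label{eq:profit}
N\geq W+\frac{\Pi}{1806}.
\end{equation}

\begin{lemma}\label{lem:profit}
Suppose that $n$ items have been sent, of which $q$ are equal to $G^-$ or $E^-$. Then $\Pi\geq-65$ and $q+\Pi\geq n/20000-66$.
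\end{lemma}

\begin{proof}
Outside excursions the profit does not decrease. An excursion that ends in Step~1 increases it by at least $41-20$.

Consider any moment of Step~2. Suppose that $\nu$ fresh bins have been opened, so that $\nu$ bins have been closed in this step, and that the fresh bins hold $e$ items in total. The second item of a fresh bin is $E^+$. Hence a fresh bin holds at most $42$ items and has room at least $42$. The two parked bins can receive nothing.

If $Z_c$ was sent, it went into the third bin. All three older bins then have room congruent to $41$ modulo $42$, and hence at least $41$, throughout Step~2. The third bin takes at most $42$ items $E^\pm$. If $Z_c$ was not sent, the third bin takes at most one such item. The change of profit since the start of the excursion is therefore at least
\[
\min\{(42\nu-3)-(e+42)-20,\ (42\nu-44)-(e+1)\}=42\nu-e-65 .
\]
We always have $e\leq42\nu$. When the excursion ends, two fresh bins hold one item each, so $e\leq42\nu-82$. Thus an unfinished excursion loses at most $65$, and a finished one gains at least $17$.

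An \emph{event} is the sending of $G^-$ or $E^-$, the end of an excursion, or the closing of a bin with positive room outside an excursion. We have shown that $\Pi\geq-65$ and that the number of events is at most $q+\Pi+65$. It remains to show that any $20000$ consecutive items produce an event.

Step~2 begins with $E^-$. So a run of items without events is either a run of items $E^+$, or a run of items $G^+$ followed by at most one $Z_c$. In the first case no bin is opened, and there are at most $3\cdot43$ items. In the second case exactly one bin is parked before each $G^+$. It is always the same bin, because one item $G^+$ cannot both unpark one bin and park another. A bin opened and closed within the run would therefore have room larger than $41$, which would be an event. Hence the items $G^+$ of the run occupy at most six bins, and there are at most $6\cdot1806$ of them.
\end{proof}

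Fix $M\geq6$, and put
\[
h_M:=\sum_{i\leq M}\frac1{u_i},
\qquad
h':=\sum_{i\leq5}\frac1{u_i}+\frac1{u_6-1},
\qquad
\eta:=h'-h .
\]
Since $\sum_{i\geq6}1/u_i<\sum_{j\geq1}u_6^{-j}=1/(u_6-1)$, we have $0<\eta<1/1806$. A \emph{filler of type $m$} is an item of size $1/(m+1)+\delta^2$ and weight $1/m$. Stop the adversary after $n$ items, and complete each of them to an offline bin as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\text{item}&\text{types of fillers}&\text{weight of the bin}\\ \hline
G^+&u_i\text{ for }i\leq M,\ i\neq5&h_M\\
E^+&u_i\text{ for }i\leq M,\ i\neq4&h_M\\
G^-&1,\ 2,\ 6,\ 42,\ u_6-1&h'\\
E^-&1,\ 2,\ 6,\ 1805&\frac53+\frac1{42}+\frac1{1805}>h'\\
Z_c&1,\ 2,\ 8,\text{ and $100-c$ of type }1806&\frac{13}8+\frac{120}{1806}>h
\end{array}
\]
These bins are feasible when $\delta$ is small in terms of $M$. Indeed, by \eqref{eq:syl} the level is $1-1/u_{M+1}+O_M(\delta)$ in the first two rows and at most $1-\delta+5\delta^2$ in the next two. In the last row it is $17/18+100/1807+O(\delta)$, and $100/1807<1/18$.

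Send the fillers in batches, one for each type, and call the whole list $I$. Each offline bin contains an item larger than $1/2$, so $\OPT(I)=n$. By \eqref{eq:batch}, \eqref{eq:profit}, and Lemma~\ref{lem:profit},
\begin{align*}
\Alg(I)&\geq h_Mn+\eta q+\frac{\Pi}{1806}-O_M(1)\\
&\geq h_Mn+\eta(q+\Pi)-O_M(1)\geq\Bigl(h_M+\frac{\eta}{20000}\Bigr)n-O_M(1).
\end{align*}
Letting $n\to\infty$ and then $M\to\infty$ gives $\rho_3\geq h+\eta/20000>h$, which finishes the proof of Theorem~\ref{thm:three}.

\begin{thebibliography}{99}

\bibitem{BC}
B.~S. Baker and E.~G. Coffman, Jr., \emph{A tight asymptotic bound for next-fit-decreasing bin-packing}, SIAM J. Algebraic Discrete Methods \textbf{2} (1981), 147--152.

\bibitem{CSW}
M.~Chrobak, J.~Sgall, and G.~J. Woeginger, \emph{Two-bounded-space bin packing revisited}, Algorithms -- ESA 2011, Lecture Notes in Comput. Sci. 6942, Springer, 2011, 263--274.

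\bibitem{CJ}
J.~Csirik and D.~S. Johnson, \emph{Bounded space on-line bin packing: Best is better than First}, Algorithmica \textbf{31} (2001), 115--138. Preliminary version in Proc. SODA 1991.

\bibitem{CW}
J.~Csirik and G.~J. Woeginger, \emph{On-line packing and covering problems}, Online Algorithms: The State of the Art, Lecture Notes in Comput. Sci. 1442, Springer, 1998, 147--177.

\bibitem{GW}
G.~Galambos and G.~J. Woeginger, \emph{Repacking helps in bounded space on-line bin-packing}, Computing \textbf{49} (1993), 329--338.

\bibitem{GWsurvey}
G.~Galambos and G.~J. Woeginger, \emph{On-line bin packing -- a restricted survey}, Math. Methods Oper. Res. \textbf{42} (1995), 25--45.

\bibitem{Grove}
E.~F. Grove, \emph{Online bin packing with lookahead}, Proc. 6th ACM--SIAM Symposium on Discrete Algorithms, 1995, 430--436.

\bibitem{JDUGG}
D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and R.~L. Graham, \emph{Worst-case performance bounds for simple one-dimensional packing algorithms}, SIAM J. Comput. \textbf{3} (1974), 299--325.

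\bibitem{LL}
C.~C. Lee and D.~T. Lee, \emph{A simple on-line bin-packing algorithm}, J. ACM \textbf{32} (1985), 562--572.

\bibitem{Sgall}
J.~Sgall, \emph{Online bin packing: old algorithms and new results}, Language, Life, Limits (CiE 2014), Lecture Notes in Comput. Sci. 8493, Springer, 2014, 362--372.

\bibitem{Woeginger}
G.~J. Woeginger, \emph{Improved space for bounded-space, on-line bin-packing}, SIAM J. Discrete Math. \textbf{6} (1993), 575--581.

\end{thebibliography}

\end{document}
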